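\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rout}{\rho_{\mathrm{out}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Sudden death and survival of genuine multi-photon entanglement for arbitrary states in fiber channels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum networks rely on genuine multipartite entanglement (GME), which in optical fibers is degraded by polarization mode dispersion (PMD) and polarization-dependent loss (PDL). Here we determine when GME suffers sudden death, for any number $N\ge3$ of photons, any pure or mixed input state and any orientation of PMD and PDL. With first-order PMD in every fiber, GME survives all finite delays if and only if, in the basis of principal states, exactly one pair of complementary bit strings is occupied and this pair is coherent. The one exception, a continuous-wave pump with equal delays, is treated separately. We obtain the exact concurrence of the surviving states beyond a fixed delay, and two-sided bounds on the death point of all other states. GHZ states die under any misalignment, whereas the three-photon W state survives when the PMD axis is tilted by $\arccos(1/3)$. For PMD of arbitrary order and uncorrelated frequencies, we find a noise threshold above which no input state retains GME, and we show that GHZ states reach it to leading order. Finally, we classify the decoherence-free subspaces to all orders in PMD and PDL.
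\end{abstract}

\maketitle

\section{Introduction}

Entanglement shared by many distant users is the resource behind network protocols such as secret sharing \cite{Hillery}. Its strongest form is genuine multipartite entanglement (GME). When photons carry it through optical fibers, it is exposed to polarization mode dispersion (PMD) and polarization-dependent loss (PDL). It may then vanish at a finite noise strength, which is called entanglement sudden death (ESD) \cite{YuEberly}, or it may be protected by a decoherence-free subspace (DFS).

For two photons these effects are well understood. Huang and Zhu found necessary and sufficient conditions for ESD of two qubits under phase damping \cite{Huang}. Antonelli, Shtaif and Brodsky solved the problem of a Bell pair under arbitrarily oriented first-order PMD \cite{Antonelli} and analyzed nonlocal PMD compensation \cite{Shtaif}.

Liu extended the fiber model to GHZ and W states \cite{Liu}. That work takes the PMD and PDL vectors along the polarization basis, treats the two effects separately, and concludes that W states undergo ESD while GHZ states do not. It also identifies a DFS for GHZ states with equal delays. Its evidence for ESD is the change of sign of a fidelity witness. A witness can certify the presence of GME but not its absence, so a proof of ESD requires a biseparable decomposition of the output.

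Outside fiber optics, analytical results on the death of GME concern special families of states. Hashemi Rafsanjani \emph{et al.} computed the multipartite concurrence of X-matrices \cite{Hashemi}. Recent work gives the GME lifetime of depolarized GHZ states \cite{Hegde} and the exact entanglement depth of noisy GHZ states \cite{Depth}. Other states of a few qubits have been studied numerically \cite{AliGuhne}, and local rotations are known to change the robustness of entanglement \cite{YuEberlyX,Chaves}. Filippov, Melnikov and Ziman asked which channels destroy the GME of \emph{every} input, and obtained sufficient conditions for depolarizing noise from decompositions into entanglement-breaking operations \cite{Filippov}. To our knowledge, no necessary and sufficient criterion for the death of GME under dephasing is known for general states of three or more qubits. Nor do we know of matching bounds on the all-input threshold for general local noise.

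In this paper we supply both, and we also complete the list of DFSs. Section II derives upper and lower bounds on the output concurrence of an arbitrary state. Section III turns them into an exact ESD criterion and an estimate of the critical delay, and applies these to GHZ and W states. Section IV removes the first-order approximation, and gives the all-input threshold and the classification of DFSs.

\section{Decoherence of arbitrary states in fiber channels}

This section sets up the model and shows that, for large enough delay, every output state is an X-matrix plus a biseparable remainder.

\subsection{Model of PMD and PDL}

Each of $N\ge3$ photons travels in its own fiber, with invertible transmission matrix $T_j(\omega_j)$. At the input, the polarization state $\rho_{\rm in}$ is uncorrelated with the frequencies, whose joint density is $|\tilde f(\bm\omega)|^2$. When all photons are detected without resolving time or frequency, the output is
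\be
\rout\propto\int d\bm\omega\,|\tilde f(\bm\omega)|^2\,T(\bm\omega)\rho_{\rm in}T(\bm\omega)^\dagger ,\qquad T(\bm\omega)=\bigotimes_jT_j(\omega_j).
\label{model}
\ee
In Secs. II and III we use first-order PMD placed between two PDL elements,
\be
T_j(\omega)=L_j'\exp\left(-i\omega\,\vec\tau_j\cdot\vec\sigma/2\right)L_j .
\ee
Here $L_j$ and $L_j'$ are arbitrary invertible matrices, and $\tau_j=|\vec\tau_j|$ is the differential group delay (DGD).

A state is biseparable if it is a mixture of vectors each of which factorizes across some bipartition. Otherwise it has GME. Invertible local operators preserve this distinction, so finite PDL alone never causes ESD. The PDL-induced death reported in Ref.~\cite{Liu} is therefore a failure of the witness. For the same reason we can drop $L_j'$, and all concurrence values below refer to the state in front of it. We absorb $L=\bigotimes_jL_j$ into the normalized state $\rho\propto L\rho_{\rm in}L^\dagger$.

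Let $\ket0$ and $\ket1$ be the slow and fast principal states of polarization (PSPs) of each fiber. We label the product basis by strings $x\in\{0,1\}^N$, write $\bar x$ for the complement of $x$, and write $\bm0$ and $\bm1$ for the constant strings. For a centered Gaussian spectrum with covariance matrix $\Gamma$, Eq.~(\ref{model}) becomes
\be
(\rout)_{xy}=R_{xy}\,\rho_{xy},\qquad R_{xy}=\exp\left(-\xi^T\Gamma\xi/2\right),\qquad \xi_j=(x_j-y_j)\tau_j .
\label{kernel}
\ee
For uncorrelated frequencies with bandwidths $\Delta\omega_j$, this is local dephasing:
\be
R_{xy}=\prod_{j:\,x_j\ne y_j}q_j,\qquad q_j=e^{-\Delta\omega_j^2\tau_j^2/2},\qquad Q\equiv R_{x\bar x}=\prod_jq_j .
\ee
A pulsed pump gives a general positive definite $\Gamma$. A continuous-wave (CW) pump imposes $\sum_j\omega_j=0$, and the kernel of $\Gamma$ is then spanned by $(1,\dots,1)$.

We take all DGDs to be nonzero and multiply them by a common factor $t$. ESD means that $\rout$ is biseparable at some finite $t$. It then stays biseparable, because increasing $t$ amounts to applying a further mixture of local unitaries. As $t\to\infty$, every $R_{xy}$ with $x\ne y$ tends to zero unless $\Gamma\xi=0$. The latter happens only for a CW pump with equal DGDs and $\{x,y\}=\{\bm0,\bm1\}$. We call a CW pump with equal DGDs the \emph{matched case}.

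\subsection{Concurrence for $N$-qubit states}

The genuine multipartite concurrence of a pure state is $C=\min_A\sqrt{2(1-\Tr\rho_A^2)}$, where the minimum runs over bipartitions. For mixed states it is defined by the convex roof \cite{Ma}. It vanishes exactly on biseparable states. We extend it homogeneously to positive matrices, so that $C(\sigma+\sigma')\le C(\sigma)+C(\sigma')$ and $C(\sigma)\le\Tr\,\sigma$.

The $2^N$ strings form $2^{N-1}$ unordered \emph{pairs} $\{z,\bar z\}$. We use one known result:
\be
C(\sigma)\ge2\max_x\big[\,|\sigma_{x\bar x}|-w_x(\sigma)\big]_+,\qquad
w_x(\sigma)=\sum_{\{z,\bar z\}\ne\{x,\bar x\}}\sqrt{\sigma_{zz}\sigma_{\bar z\bar z}},
\label{known}
\ee
where $[a]_+=\max(a,0)$. The inequality holds for every $\sigma\ge0$ \cite{GuhneSeevinck,Ma}. It is an equality for X-matrices, whose nonzero entries all lie on the diagonal or the antidiagonal \cite{Hashemi}. PMD does not change the populations, so we write $w_x=w_x(\rho)=w_x(\rout)$.

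\subsection{Concurrence after PMD}

We now show that every input state obeys
\be
2\max_x\big[R_{x\bar x}|\rho_{x\bar x}|-w_x\big]_+\;\le\;C(\rout)\;\le\;2\max_x\big[R_{x\bar x}|\rho_{x\bar x}|-\kappa\,w_x\big]_+ .
\label{main}
\ee
The lower bound is Eq.~(\ref{known}) and always holds. The upper bound holds in either of two situations:
\be
\begin{aligned}
&\text{(a)}\quad \kappa=1-\eta, &&\text{if }\ \eta\equiv\max_x\sum_{y\ne x}R_{xy}\le1;\\
&\text{(b)}\quad \kappa=\prod_j(1-q_j)-\prod_j(-q_j), &&\text{if the frequencies are uncorrelated, all $q_j\le\tfrac12$, and }\kappa\ge Q.
\end{aligned}
\label{kappa}
\ee
It suffices to write $\rout$ as a biseparable matrix plus a positive X-matrix with antidiagonal entries $R_{x\bar x}\rho_{x\bar x}$ and diagonal entries at least $\kappa\rho_{xx}$. Subadditivity and the equality case of Eq.~(\ref{known}) then give the bound.

For (a), we subtract from $\rout$ one matrix for each unordered $\{x,y\}$ with $y\ne x,\bar x$:
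\be
R_{xy}\big(\rho_{xx}\ket x\bra x+\rho_{yy}\ket y\bra y+\rho_{xy}\ket x\bra y+\rho_{yx}\ket y\bra x\big).
\ee
It is positive, and it is biseparable because $x$ and $y$ agree on some photon. The remainder is an X-matrix with diagonal entries at least $(1-\eta+R_{x\bar x})\rho_{xx}$. It is positive because $|\rho_{x\bar x}|^2\le\rho_{xx}\rho_{\bar x\bar x}$.

For (b), let $I$ be the $2\times2$ identity and $J$ the $2\times2$ matrix of ones. Then $R=\bigotimes_j[q_jJ+(1-q_j)I]$, and its antidiagonal part is $R^{\rm a}=\bigotimes_j[q_jJ-q_jI]$. Expanding both products gives
\be
R-R^{\rm a}=\sum_{S\ne\emptyset}\ \prod_{j\notin S}q_j\Big[\prod_{j\in S}(1-q_j)-\prod_{j\in S}(-q_j)\Big]\;I^{\otimes S}\otimes J^{\otimes S^c},
\ee
where $S$ runs over sets of photons. All coefficients are nonnegative when $q_j\le1/2$. The entrywise product of $\rho$ with $I^{\otimes S}\otimes J^{\otimes S^c}$ is the state left after the photons in $S$ are measured in the PSP basis, so it is biseparable. The term in which $S$ contains all photons is $\kappa$ times the identity. Together with $R^{\rm a}$ it yields the required X-matrix, which is positive for $\kappa\ge Q$. This proves Eq.~(\ref{main}).

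Condition (b) does not become harder to meet as $N$ grows, since
\be
\kappa/Q\ge\prod_j\left(q_j^{-1}-1\right)-1 .
\label{ratio}
\ee
If all $\Delta\omega_j\tau_j\ge1.3$, each factor exceeds $1.3$, and (b) holds for every $N\ge3$. For odd $N$, the requirement $\kappa\ge Q$ is automatic.

\section{Entanglement sudden death in fiber channels}

We first draw the general consequences of Eq.~(\ref{main}) and then turn to GHZ and W states. The matched case is excluded until Sec. III\,D.

\subsection{Sudden death criterion and critical delay}

Call a pair $\{x,\bar x\}$ \emph{occupied} if $\rho_{xx}\rho_{\bar x\bar x}>0$, and define
\be
G=\max_x\frac{|\rho_{x\bar x}|}{w_x},
\ee
with $0/0=0$. Thus $G=\infty$ exactly when there is a single occupied pair and it has $\rho_{x\bar x}\ne0$. In that case the lower bound in Eq.~(\ref{main}) is positive at every DGD, and it equals the upper bound wherever the latter applies. If $G<\infty$, the upper bound vanishes once $\eta\le1/(1+G)$, which happens at finite $t$. We arrive at our first main result.

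\emph{A state escapes ESD if and only if exactly one pair $\{x,\bar x\}$ is occupied and $\rho_{x\bar x}\neq0$ for this pair. Under either condition in Eq.~(\ref{kappa}), such a state has exactly}
\be
C(\rout)=2R_{x\bar x}|\rho_{x\bar x}| .
\label{exact}
\ee

The same number $G$ locates the death point. Take uncorrelated frequencies with equal bandwidths and DGDs, let $\tau_c$ be the smallest DGD at which $\rout$ is biseparable, and put $g=\max(1,G)^{1/N}$. If $1/q<g$, then $QG>1$ and the lower bound is positive. If $1/q\ge g+1+1/N$, then $q<1/2$ and Eq.~(\ref{ratio}) gives $\kappa/Q\ge(g+1/N)^N-1\ge g^N$. Hence (b) applies and the upper bound vanishes. \emph{For every state and every $N\ge3$,}
\be
g\;\le\;\exp\left(\Delta\omega^2\tau_c^2/2\right)\;\le\;g+1+\frac1N .
\label{lifetime}
\ee

In installed fibers the PSPs drift slowly and at random. Suppose that the direction of $\vec\tau_1$ is uniformly distributed, with $\rho$ and the other fibers fixed. For a string $y$ of the other $N-1$ photons, let $\sigma_y=\bra y\rho\ket y$, which is a positive operator on photon 1. Choose $y$ to maximize $M=(\Tr\,\sigma_y\,\Tr\,\sigma_{\bar y})^{1/2}$. This choice does not depend on $\vec\tau_1$, and $|\rho_{x\bar x}|\le M$ for all $x$.

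The projection of a uniform unit vector on a fixed axis is uniform in $[-1,1]$. Hence the smaller diagonal entry of $\sigma_y$ falls below $\delta\,\Tr\,\sigma_y$ with probability at most $2\delta$, and likewise for $\sigma_{\bar y}$. Outside an event of probability $4\delta$, the pairs $\{0y,1\bar y\}$ and $\{1y,0\bar y\}$ therefore both have $\sqrt{\rho_{zz}\rho_{\bar z\bar z}}\ge\delta M$. Every $w_x$ contains at least one of these two terms, so $G\le1/\delta$. For uncorrelated frequencies and all $q_j<1/2$, we take $\delta=Q/\kappa$ and obtain
\be
\Pr\left[\rout\text{ has GME}\right]\le\frac{4Q}{\kappa}\le\frac{4}{\prod_j(q_j^{-1}-1)-1}.
\label{random}
\ee
(The bound is trivial if $\kappa<Q$.) At any fixed $\Delta\omega\tau>\sqrt{2\ln2}\approx1.18$, the survival probability is exponentially small in $N$, whatever state is sent.

The criterion has an analogue for weaker forms of entanglement. Fix a family $\Pi$ of partitions of the photons, and call a state $\Pi$-separable if it is a mixture of vectors that each factorize over some partition in $\Pi$. This covers full separability, $k$-separability and bounded entanglement depth. Given a partition, a \emph{hybrid} of $x$ and $y$ is a string that agrees on each block with $x$ or with $y$. \emph{The output becomes $\Pi$-separable at finite DGD if and only if, whenever $\rho_{xy}\ne0$, there is a partition in $\Pi$ for which all hybrids of $x$ and $y$ have nonzero population.}

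For necessity, some vector in the decomposition has nonzero amplitudes on both $x$ and $y$. Since it factorizes, it has nonzero amplitudes on all their hybrids. For sufficiency, take the product vector equal to $\ket{x_b}+e^{i\phi_b}\ket{y_b}$ on each block $b$ where the strings differ, and to $\ket{x_b}$ on the other blocks. Averaging its projector over the $\phi_b$ at fixed sum leaves the identity on the hybrids, plus a coherence of unit modulus and any desired phase between $x$ and $y$. Subtracting these matrices from $\rout$ with weights $R_{xy}|\rho_{xy}|$ leaves a diagonal matrix, which is positive for large $t$.

\subsection{Entanglement sudden death of GHZ states}

We describe the PSPs of fiber $j$ by their angles on the Poincar\'e sphere:
\be
\ket0=\cos\tfrac{\theta_j}2\ket H+e^{i\varphi_j}\sin\tfrac{\theta_j}2\ket V,\qquad
\ket1=-\sin\tfrac{\theta_j}2\ket H+e^{i\varphi_j}\cos\tfrac{\theta_j}2\ket V .
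\ee
For $L_j=I$, the state $(\ket{H\cdots H}+\ket{V\cdots V})/\sqrt2$ has the amplitudes
\be
\psi_x=\frac{(-1)^{|x|}a_x+e^{-i\varphi}a_{\bar x}}{\sqrt2},\qquad
a_x=\prod_j\left(\cos\tfrac{\theta_j}2\right)^{1-x_j}\left(\sin\tfrac{\theta_j}2\right)^{x_j},
\label{ghz}
\ee
where $|x|=\sum_jx_j$ and $\varphi=\sum_j\varphi_j$. A pair is certainly occupied if $a_x\ne a_{\bar x}$. Exchanging the two PSP labels in a fiber does not change $G$, so we may assume $t_j=\tan(\theta_j/2)\in[0,1]$.

Suppose that the largest of these numbers is $t_k>0$ and that the smallest is $t_{\min}<1$. Then $\{\bm0,\bm1\}$ is occupied because $\prod_jt_j<1$. The pair containing the string with a single 1 at position $k$ is also occupied, because $N\ge3$ gives $\prod_{j\ne k}t_j\le t_kt_{\min}<t_k$. If instead all $t_j=1$, occupation depends only on the parity of $|x|$, and each parity occurs in at least two pairs. In neither case is there exactly one occupied pair.

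Therefore \emph{a GHZ state escapes ESD if and only if every PMD vector lies exactly on the $H$--$V$ axis.} The immunity found in Ref.~\cite{Liu} is lost under any misalignment.

For small $\vartheta=(\sum_j\theta_j^2)^{1/2}$, note that $2|\psi_x\psi_{\bar x}|$ lies between $(a_x-a_{\bar x})^2$ and $(a_x+a_{\bar x})^2$, and that $a_xa_{\bar x}=2^{-N}\prod_j\sin\theta_j$. Using $\sum_xa_x^2=1$, we find
\be
2|\psi_{\bm0}\psi_{\bm1}|=1-\vartheta^2/4+O(\vartheta^3),\qquad 2w_{\bm0}=\vartheta^2/4+O(\vartheta^3).
\label{small}
\ee
Equation (\ref{lifetime}) then gives, as $\vartheta\to0$ at fixed $N$,
\be
\Delta\omega^2\tau_c^2=\frac4N\ln\frac2\vartheta+o(1).
\ee

\subsection{Entanglement sudden death and protection of W states}

After arbitrary PDL, an $N$-photon W state is proportional to $\sum_j\ket{u_1\cdots v_j\cdots u_N}$, with $\ket{u_j}=L_j\ket H$ and $\ket{v_j}=L_j\ket V$. Put $s_j=(-1)^{x_j}$. If no $\langle x_j|u_j\rangle$ vanishes, each ratio $\langle x_j|v_j\rangle/\langle x_j|u_j\rangle$ is an affine function of $s_j$. Hence, for some constants $m$ and $d_j$,
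\be
\psi_x=\Big(m+\sum_js_jd_j\Big)\prod_j\langle x_j|u_j\rangle,\qquad
\psi_x\psi_{\bar x}\propto m^2-\Big(\sum_js_jd_j\Big)^2 ,
\label{wpair}
\ee
where the proportionality factor does not depend on $x$.

The last expression is quadratic in the $s_j$, so for $N\ge4$ we have $\sum_xs_1s_2s_3s_4\,\psi_x\psi_{\bar x}=0$. By continuity, this identity holds for all orientations. The summand is the same for $x$ and $\bar x$, so the triangle inequality gives $G\le1$. Thus \emph{W states of four or more photons undergo ESD for every PMD orientation and every PDL.} For uncorrelated frequencies they are biseparable as soon as all $\Delta\omega_j\tau_j\ge1.3$.

Three photons behave differently. Up to local unitaries, every state in the three-qubit W class has the form \cite{Dur}
\be
\ket\psi=c_0\ket{HHH}+c_1\ket{VHH}+c_2\ket{HVH}+c_3\ket{HHV},\qquad c_0\ge0,\quad c_1\ge c_2\ge c_3>0 .
\label{wclass}
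\ee
We look for orientations with exactly one occupied pair.

First suppose that one fiber has PSPs $H$ and $V$. The ordering of the $c_j$ plays no role here, so let it be the first fiber, and write $\ket\psi=\ket H\ket\chi+c_1\ket V\ket{HH}$ with $\chi$ entangled. The pair containing $(H,y,z)$ is occupied when $\chi_{yz}\langle\bar y\bar z|HH\rangle\ne0$. If the other two fibers are misaligned, this holds for at least two strings $yz$. If one of them, say the second, is also aligned, it requires $y=V$ and $\langle z|H\rangle\langle\bar z|H\rangle\ne0$, which holds for both values of $z$ or for neither. So ESD occurs whenever some fiber is aligned. This proves the PMD-induced death inferred in Ref.~\cite{Liu}.

If no fiber is aligned, Eq.~(\ref{wpair}) holds with $\ket{u_j}=\ket H$ and
\be
d_j=\frac{c_je^{-i\varphi_j}}{\sin\theta_j},\qquad m=c_0-\sum_jd_j\cos\theta_j .
\ee
Label the PSPs so that the occupied pair is to be $\{000,111\}$. The other pairs are unoccupied when $(d_1+d_2-d_3)^2$, $(d_1-d_2+d_3)^2$ and $(-d_1+d_2+d_3)^2$ all equal $m^2$. Since $d_j\ne0$, this is equivalent to
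\be
d_1=d_2=d_3=\pm m ,
\label{wcond}
\ee
and $\{000,111\}$ is then indeed occupied.

For the W state itself, $c_0=0$ and the other $c_j$ are equal. Equation (\ref{wcond}) requires equal $\varphi_j$, equal $\sin\theta_j$ and $\sum_j\cos\theta_j=\pm1$, so the three cosines all equal $1/3$ or all equal $-1/3$. Therefore \emph{the three-photon W state escapes ESD if and only if the three PMD vectors lie on a common axis at the angle $\arccos(1/3)\approx70.5^\circ$ to the $H$--$V$ axis.} In this basis, up to a global phase,
\be
\ket W=\tfrac23\ket{000}-\tfrac13\big(\ket{011}+\ket{101}+\ket{110}\big)+\tfrac{\sqrt2}3\ket{111},
\label{magic}
\ee
and Eq.~(\ref{exact}) gives $C(\rout)=(4\sqrt2/9)\,q_1q_2q_3$ whenever all $q_j\le1/2$.

Polarization controllers can set any orientation, so we can now say which pure states they are able to protect. A three-qubit state in the GHZ class has a product basis in which only $000$, $100$, $101$, $110$ and $111$ appear, with nonzero amplitudes on $000$ and $111$ \cite{Acin}. It is protected in that basis.

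For the state (\ref{wclass}), take $\varphi_j=0$ and $\sin\theta_j=(c_j/c_1)\sin\theta_1$, with $\theta_2,\theta_3\le\pi/2$. The $d_j$ are then equal, and $-m/d_1=\sum_j\cos\theta_j-(c_0/c_1)\sin\theta_1$. This tends to 3 as $\theta_1\to0$, while near $\theta_1=\pi$
\be
-\frac m{d_1}=1-\frac{c_0}{c_1}\sin\theta_1+\frac{c_1^2-c_2^2-c_3^2}{2c_1^2}\sin^2\theta_1+O(\sin^4\theta_1).
\ee
By the intermediate value theorem, Eq.~(\ref{wcond}) has a solution if $c_0>0$ or $c_1^2<c_2^2+c_3^2$.

In the remaining case, put $k_j=|\cos\theta_j|<1$. Equation (\ref{wcond}) would require $|\sum_j\cos\theta_j|=1$ and $k_2^2+k_3^2\ge1+k_1^2$. The latter gives $k_2^2k_3^2>k_2^2+k_3^2-1\ge k_1^2$, and hence $k_2+k_3>1+k_1$ and $k_1<\min(k_2,k_3)$. Then $|\sum_j\cos\theta_j|$ exceeds 1 if $\cos\theta_2$ and $\cos\theta_3$ have the same sign, and is below 1 otherwise. So there is no solution.

Hence \emph{every pure three-photon state with GME can be protected from ESD by local rotations, except the states (\ref{wclass}) with $c_0=0$ and $c_1^2\ge1/2$.} For $N\ge4$, almost no pure state can be protected in this way. A protected state lies in one of finitely many coordinate subspaces of complex dimension $2^{N-1}+1$, the orientations add $2N$ real parameters, and $2^N+2+2N<2^{N+1}$.

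\subsection{Equal delays with a CW pump}

In the matched case, $\rout$ tends to the X-matrix $\rho_\infty$ that keeps the diagonal of $\rho$ and the coherence $\rho_{\bm0\bm1}$. Let $\mathcal T$ be the average over the $3^{N-1}$ local phase gates $\bigotimes_j\mathrm{diag}(1,\zeta_j)$ with $\zeta_j^3=1$ and $\prod_j\zeta_j=1$. It keeps the entry $(x,y)$ only if all $x_j-y_j$ are equal, so $\mathcal T(\rout)=\rho_\infty$. Thus $\rout$ is supported in the range $\mathcal V$ of $\rho_\infty$, and for any $\delta>0$ we have $\rout\ge(1-\delta)\rho_\infty$ at large $t$. Subadditivity then gives $C(\rout)\le C(\rho_\infty)+\delta$. Together with Eq.~(\ref{known}),
\be
C(\rout)\ \ge\ \lim_{t\to\infty}C(\rout)=2\big[\,|\rho_{\bm0\bm1}|-w_{\bm0}\big]_+ .
\label{plateau}
\ee
So GME settles on a nonzero plateau exactly when $|\rho_{\bm0\bm1}|>w_{\bm0}$.

Conversely, \emph{ESD occurs if $|\rho_{\bm0\bm1}|<w_{\bm0}$ and all populations are nonzero.} The second condition holds for almost every orientation. Following the geometric view of ESD \cite{Cunha}, we show that $\rho_\infty$ is an interior point of the biseparable operators on $\mathcal V$.

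Here $\mathcal V$ is the whole space or a hyperplane $v_{\bm1}=\lambda v_{\bm0}$ with $\lambda\ne0$. It contains the product vectors $\bigotimes_j(\ket0+z_j\ket1)$, subject to $\prod_jz_j=\lambda$ in the second case. Their components, omitting $v_{\bm1}$ in the second case, are distinct Laurent monomials in the free variables. The functions $v_xv_y^*$ are therefore linearly independent, and the projectors $P$ on these vectors span the Hermitian operators on $\mathcal V$.

For each $P$ and small $\delta>0$, the operator $\rho_\infty-\delta\,\mathcal T(P)$ is a positive X-matrix whose only coherence is still smaller than its $w_{\bm0}$, so it is biseparable. Adding the separable operator $\delta[\mathcal T(P)-3^{1-N}P]$ shows that $\rho_\infty-3^{1-N}\delta P$ is biseparable. So is $\rho_\infty+\delta P$, and convexity completes the argument.

For GHZ states with even $N$, Eq.~(\ref{ghz}) gives $|\psi_x|=|\psi_{\bar x}|$. The plateau is then $[2(|\psi_{\bm0}|^2+|\psi_{\bm1}|^2)-1]_+$, which extends the two-photon formula of Ref.~\cite{Antonelli}. For any $N$ and small angles it is $1-\vartheta^2/2+O(\vartheta^3)$, by Eq.~(\ref{small}). The W state in the orientation (\ref{magic}) has the plateau $4\sqrt2/9$, which is two thirds of its initial concurrence.

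\section{Decoherence in fiber channels with PMD of arbitrary order}

All states that escape ESD in Sec. III rely on the first-order approximation. We now allow $T_j(\omega)$ to have any frequency dependence, and ask what the best possible input can achieve.

\subsection{Entanglement sudden death of all input states}

For uncorrelated frequencies, Eq.~(\ref{model}) is a product of single-photon maps $\Phi_j$. Without PDL, each is a unital channel. With PDL, we assume that no input polarization emerges fully polarized. Then $\Phi_j$ sends every state to a positive definite matrix, and such a map becomes a unital channel when suitable invertible filters are placed before and after it \cite{Gurvits}. Up to unitaries before and after, a unital qubit channel has the form \cite{King}
\be
\Phi=p_0\cI+p_1\cZ+p_2\cX+p_3\cY,\qquad p_0\ge p_1\ge p_2\ge p_3\ge0,\qquad\sum_ip_i=1,
\label{pauli}
\ee
where $\cI,\cX,\cY,\cZ$ denote conjugation by the Pauli matrices. None of these local operations affects whether some input retains GME.

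Put $h=p_2+p_3$, and leave aside the completely depolarizing channel $h=1/2$. For each fiber, define
\be
q=\frac{p_0-p_1}{1-2h}\in[0,1],\qquad \epsilon=\frac h{1-2h},\qquad\text{and let}\quad Q=\prod_jq_j,\quad E=\sum_j\epsilon_j .
\ee
First-order PMD corresponds to $\epsilon=0$, with the same $q$ as before. We have $\epsilon>0$ whenever no input emerges fully polarized. Our second main result compares $E$ with $Q$.

\emph{Every input state becomes biseparable if}
\be
E\ge\frac{2Q}{1+Q},\qquad\text{or if}\qquad E\ge Q\ \text{ and }\ q_j\le1-Q\ \text{ for all }j .
\label{alldie}
\ee
\emph{A GHZ state, launched in the frame of Eq.~(\ref{pauli}), retains GME if}
\be
e^{2E}-e^{E}<Q .
\label{ghzlives}
\ee

To prove Eq.~(\ref{alldie}), call a completely positive map \emph{splitting} if all its outputs are biseparable. As in Ref.~\cite{Filippov}, the aim is to decompose the channel into such maps. We use two kinds.

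First, the sum of two different Pauli conjugations is proportional to a projective measurement followed by a unitary. A product map with such a factor on one photon is splitting. Let $\cF=(p_2\cX+p_3\cY)/h$. If $a,b,c$ obey the triangle inequalities, then $a\cI+b\cZ+c\cF$ is a nonnegative combination of $\cI+\cZ$, $\cI+\cF$ and $\cZ+\cF$. A product map with this factor is therefore splitting too.

Second, consider independent phase flips on a set of photons. Let $\cA$ and $\cB$ be the channels conditioned on an even and on an odd number of flips. Then $\cA+\cB$ is splitting. To see this, sample an even and an odd flip pattern together, photon by photon, each from its own conditional law. They must differ somewhere. Immediately after the first difference, the remaining flips need the same parity in both patterns. They thus have the same conditional law and can be chosen equal. The two patterns then differ at exactly one photon $k$, so $\cA+\cB$ is a mixture of product maps with a factor $\cI+\cZ$ on photon $k$.

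Now write
\be
\Phi_j\propto\cD_j+\epsilon_j(\cM+\cF_j),\qquad \cD_j=\frac{1+q_j}2\,\cI+\frac{1-q_j}2\,\cZ,\qquad \cM=\frac{\cI+\cZ}2 .
\ee
We may assume $E>0$, since otherwise Eq.~(\ref{alldie}) forces $\cD_j=\cM$ for some $j$. In the expansion of $\bigotimes_j\Phi_j$, every term with a factor $\cM+\cF_j$ is splitting. It is therefore enough to treat the terms of order zero and one in the $\epsilon_j$, whose sum is
\be
\sum_{j:\,\epsilon_j>0}\frac{\epsilon_j}E\,\big[\cD_j+E(\cM+\cF_j)\big]\otimes\bigotimes_{k\ne j}\cD_k .
\ee

Fix $j$. The bracket equals $\mu\cI+\nu\cZ+E\cF_j$, with $\mu,\nu=(1\pm q_j+E)/2$. The other factor equals $\alpha\cA+\beta\cB$, with $\alpha,\beta=(1\pm\delta)/2$ and $\delta=\prod_{k\ne j}q_k$. Put $l=|\nu-E|$, and note that $l\le\mu$. The product of the two factors is
\be
\beta(\mu-l)\,\cI\otimes(\cA+\cB)+\beta\,(l\cI+\nu\cZ+E\cF_j)\otimes\cB
+\big[(\delta\mu+\beta l)\cI+\alpha\nu\cZ+\alpha E\cF_j\big]\otimes\cA .
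\ee
The first two terms are splitting. The third is splitting if $\alpha l\le\delta\mu+\beta l\le\alpha(\nu+E)$. The left inequality follows from $l\le\mu$. Using $\mu=\nu+q_j$, the right one becomes
\be
Q\le\alpha E+\beta\min(E,\,1-q_j).
\ee
Since $\alpha\ge(1+Q)/2$ and $\alpha+\beta=1$, this holds under either condition in Eq.~(\ref{alldie}).

To prove Eq.~(\ref{ghzlives}), note that the output $\sigma$ of a GHZ state has $2|\sigma_{\bm0\bm1}|\ge\prod_j(p_{0,j}-p_{1,j})$ and $2w_{\bm0}(\sigma)\le1-\prod_j(1-h_j)$. After division by $\prod_j(1-2h_j)$, Eq.~(\ref{known}) certifies GME when $Q>\prod_j(1+2\epsilon_j)-\prod_j(1+\epsilon_j)$. The part of degree $k$ on the right is at most $(2^k-1)E^k/k!$, and these bounds sum to $e^{2E}-e^E$.

When all $q_j\le1-Q$, the two conditions place the threshold for the best input at
\be
E=Q+O(Q^2).
\ee
So no state outperforms the GHZ state to leading order in $Q$. For identical fibers with $\epsilon>0$, GME requires $N\epsilon<2q^N/(1+q^N)\le1$, so \emph{fewer than $1/\epsilon$ photons can remain genuinely entangled, whatever the input.} Moreover, if some $N$-photon state retains GME, then so does the GHZ state of any $N'\le N/3$ photons. Indeed, $E<\sqrt Q\le1$, and $E'=N'\epsilon\le E/3$ obeys $e^{2E'}-e^{E'}<2E'<\sqrt Q\le q^{N'}$.

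For the isotropic channel $\sigma\mapsto\lambda\sigma+(1-\lambda)I/2$, the decomposition can be sharpened. This channel is proportional to $\cI+(r/3)(\cX+\cY+\cZ)$, with $r=3(1-\lambda)/(1+3\lambda)$. In the $N$-fold product, all terms except the identity are splitting, so only the identity, of weight 1, has to be absorbed. Each of the $3N$ single errors absorbs a weight $r/3$. The nine double errors on two given photons form the triples $\{XX,YY,ZZ\}$, $\{XY,YZ,ZX\}$ and $\{XZ,YX,ZY\}$. Together with the identity, each triple is a complete projective measurement of these two photons, so it absorbs a weight $r^2/9$. If the total exceeds 1, we use the same fraction of every such term. All outputs are thus biseparable if
\be
Nr+\tfrac16N(N-1)r^2\ge1 .
\ee
This covers $\lambda\le0.690$ for $N=3$ and $\lambda\le0.755$ for $N=4$. The all-input bounds in Table I of Ref.~\cite{Filippov} are $0.650$ and $0.715$, and that table lists inputs that retain GME above $0.716$ and $0.774$. The condition also shows that no input improves on the $1/N$ scaling of the GHZ lifetime found in Ref.~\cite{Hegde}.

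\subsection{Decoherence-free subspaces}

Frequency correlations offer a way around this limit. Consider a CW pump whose spectral density is confined to, and positive on, the part of the plane $\sum_j\omega_j=0$ with all $|\omega_j|<\omega_{\max}$. Let each $T_j$ be continuously differentiable. We seek all pure inputs $\psi$ that have a pure output and in which every photon is entangled with the rest. The last condition means that a single-photon operator that annihilates $\psi$ must be zero.

By Eq.~(\ref{model}), the output is pure exactly when the direction of $T(\bm\omega)\psi$ is constant on the support of the spectrum. Let $A_j(\omega)=-i\,\vec\Omega_j(\omega)\cdot\vec\sigma/2$ be the traceless part of $T_j^{-1}dT_j/d\omega$. Here $\vec\Omega_j$ is the PMD vector, which is complex in the presence of PDL \cite{Huttner}. Differentiating along the plane gives
\be
\big[A_j(\omega_j)-A_k(\omega_k)\big]\psi\propto\psi .
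\label{tangent}
\ee
Since $N\ge3$, we can vary $\omega_j$ at fixed $\omega_k$ by adjusting a third frequency. Hence $[A_j(\omega)-A_j(\omega')]\psi\propto\psi$ for nearby $\omega$ and $\omega'$. This operator is then a multiple of the identity, and it vanishes because it is traceless. So $A_j$ is constant over the band, and $T_j(\omega)\propto T_j(0)e^{\omega A_j}$.

The next step adapts the Jordan-form argument that Migda\l{} \emph{et al.} used for symmetric states \cite{Migdal}. By Eq.~(\ref{tangent}), there are numbers $b_j$ such that $B_j=A_j-b_j$ obeys $B_j\psi=A_1\psi$. Operators on different photons commute, so $F(B_j)\psi=F(A_1)\psi$ for every polynomial $F$. Thus $B_j$ and $A_1$ have the same minimal polynomial. For $2\times2$ matrices this implies equal traces, so $b_j=0$. If $A_1=0$, no fiber is dispersive. Two cases remain.

If $A_1$ has distinct eigenvalues, all $A_j$ share them. The spectral projectors obey $P_j^\pm\psi=P_1^\pm\psi$, and hence $\psi=\prod_jP_j^+\psi+\prod_jP_j^-\psi$. With $u_j$ and $v_j$ the corresponding eigenvectors,
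\be
\psi\in\mathrm{span}\big\{\ket{u_1\cdots u_N},\ \ket{v_1\cdots v_N}\big\}.
\label{dfs1}
\ee
If $A_1\ne0$ is nilpotent, so is every $A_j$, and we choose bases with $A_j\ket{v_j}=\ket{u_j}$ and $A_j\ket{u_j}=0$. The relation $A_jA_k\psi=A_j^2\psi=0$ excludes components with two or more $v$'s. The relation $A_j\psi=A_k\psi$ makes the components with a single $v$ equal. Hence
\be
\psi\in\mathrm{span}\Big\{\ket{u_1\cdots u_N},\ \sum_j\ket{u_1\cdots v_j\cdots u_N}\Big\}.
\label{dfs2}
\ee
Conversely, on both subspaces $\sum_j\omega_jA_j$ acts as $(\sum_j\omega_j)A_1=0$, so both are decoherence-free.

Therefore \emph{dispersive fibers admit such a decoherence-free state if and only if every $\vec\Omega_j$ is nonzero and independent of frequency, and $\vec\Omega_j\cdot\vec\Omega_j$ has the same value in all fibers. The DFS is given by Eq.~(\ref{dfs1}) if this value is nonzero, and by Eq.~(\ref{dfs2}) if it is zero.}

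Without PDL the vectors $\vec\Omega_j$ are real, and the GHZ subspace of Ref.~\cite{Liu} is the only possibility. Any higher-order PMD destroys it. For two photons, in contrast, the choice $T_2(-\omega)=[T_1(\omega)^T]^{-1}$ preserves a Bell state to all orders. The analogous multi-photon question for chromatic dispersion is studied in Ref.~\cite{Nodurft}.

The subspace (\ref{dfs2}) contains the W state and exists only when PMD and PDL act together. It requires $T_j(\omega)\propto T_j(0)(I+\omega\ket{u_j}\bra{\tilde v_j})$, where $\langle\tilde v_j|u_j\rangle=0$ and $\langle\tilde v_j|v_j\rangle=1$. The three-element chain
\be
T(\omega)=e^{-i\omega\tau\sigma_x/2}\,e^{\gamma\sigma_z/2}\,e^{i\omega\tau e^{\gamma}\sigma_x/2}
\ee
has $A(0)=i\tau\sinh\gamma\,\ket H\bra V$, and so realizes this form to first order in $\omega$.

\section{Conclusion}

We have determined which multi-photon states lose their genuine entanglement at finite delay under first-order PMD combined with PDL. The answer depends on a single number $G$, formed from the populations and the antidiagonal coherences in the PSP basis. For uncorrelated frequencies, $G$ also fixes $\exp(\Delta\omega^2\tau_c^2/2)$ to within $1+1/N$. The contrast between robust GHZ states and fragile W states turns out to be a property of aligned fibers, and for three photons it is reversed at a tilt of $\arccos(1/3)$. Beyond first order, we have bounded the noise that any input can tolerate, shown that GHZ states reach this bound to leading order, and found that there are exactly two types of DFS.

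Several cases remain open. The criterion of Sec. III assumes a nonzero DGD in every fiber. In the matched case, we have not decided whether death occurs at finite delay when $|\rho_{\bm0\bm1}|=w_{\bm0}$, or when $|\rho_{\bm0\bm1}|<w_{\bm0}$ and some population vanishes. The conditions (\ref{alldie}) and (\ref{ghzlives}) also leave a constant-factor gap when $Q$ is not small or some $q_j$ exceeds $1-Q$. Closing it would identify the most robust states for weakly depolarizing fiber networks.

\end{document}
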